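\documentclass[a4paper,10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\swapnumbers
\newtheoremstyle{stmt}{12pt}{6pt}{\itshape}{}{\scshape}{.\ ---}{.5em}{}
\newtheoremstyle{text}{12pt}{6pt}{\normalfont}{}{\scshape}{.\ ---}{.5em}{}
\theoremstyle{stmt}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{text}
\newtheorem{construction}[subsection]{Construction}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\para}[1]{\par\bigskip\refstepcounter{subsection}\noindent
 \thesubsection\ \textsc{#1.}\ ---\ \ignorespaces}
\newcommand{\readme}{\noindent\textsc{Readme.}\ ---\ }

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
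\newcommand{\HH}{\mathrm{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ext}{{\textstyle\bigwedge}^{g}}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\title{On compatibility for abelian motives\\ by way of a Hasse invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\para{Main result}
We give a short proof of the following theorem of Commelin
(theorem~5.1 of~\cite{Co17}). It appears below as theorem~\ref{main}.
\begin{quote}\itshape
For every abelian motive $M$ over a finitely generated field $K\subset\CC$
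and every subfield $E\subset\End(M)$, the realisations $\HH_\lambda(M)$,
indexed by all finite places $\lambda$ of $E$, form a quasi-compatible system.
\end{quote}
The proof needs only classical Hodge theory, Dieudonn\'e theory,
and the functional equation of $L$-functions on a curve.
It does not use integral canonical models, $p$-adic comparison theorems,
complex multiplication, or the Langlands correspondence.
Nor does it use that Hodge classes on abelian varieties
are absolute Hodge or motivated.
We first recall the terms in the statement.

\para{Abelian motives and their realisations}\label{motives}
Motives are those of Andr\'e~\cite{An96};
they form a semisimple Tannakian category.
A motive $M$ over $K$ is \emph{abelian} if it lies in the Tannakian subcategory
generated by abelian varieties over $K$.
Taking a product of the varieties involved, we may write $M$ as a direct summand
of $\TT\HH^1(A)$, where $A\ne0$ is an abelian variety over $K$ and
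\[
 \TT V=\bigoplus_j V^{\otimes a_j}\otimes\check V^{\otimes b_j}
 \qquad\text{(a finite sum).}
\]
A subfield $E\subset\End(M)$ is a number field.
If $\lambda$ is a place of $E$ above the prime $\ell$, we put
$\HH_\lambda(M)=\HH_\ell(M)\otimes_{E\otimes\QQ_\ell}E_\lambda$.
About morphisms of motives we need one fact:
their Betti realisations are morphisms of Hodge structures
that become $\Gal(\bar K/K)$-equivariant after tensoring with any $\QQ_\ell$.

\para{Quasi-compatible systems}\label{qc}
A \emph{model} of $K$ is an integral scheme $X$ of finite type over $\ZZ$
with function field $K$.
The system $(\HH_\lambda(M))_\lambda$ is \emph{quasi-compatible} if,
given a model $X$ and two finite places $\lambda_1,\lambda_2$ of $E$,
the following holds at all closed points $x$
of some non-empty open subset of $X$.
Both $\HH_{\lambda_i}(M)$ are unramified at $x$, and for some $n\ge1$
the $n$-th power of the geometric Frobenius $F_x$ has the same
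characteristic polynomial on both, with coefficients in $E$.

\para{Related work}
Noot~\cite{No09} and Laskar~\cite{La14} proved results of this kind
that leave an ambiguity at certain factors of type $D$
of the Mumford--Tate group.
Commelin's proof rests on Kisin's theorem~\cite{Ki17}
that every mod~$p$ isogeny class on a Shimura variety of Hodge type
with hyperspecial level contains the reduction of a special point.
Independence of $\ell$ for Frobenius conjugacy classes also follows from
OpenAI's recent proof of Milne's rationality conjecture,
which relies on a lifting theorem of the same kind from~\cite{KZ25b};
see \S\S1.8--1.13 of~\cite{Mi26}.
Klevdal and Patrikis~\cite{KP23} treat adjoint groups of real rank
at least two, using superrigidity and companions.

The work closest to ours is that of Kisin and Zhou~\cite{KZ25a}.
They show that the $\mu$-ordinary locus is dense
and that its points lift to special points,
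and they reach the other points along curves using Lafforgue's theorem.
We follow their plan of treating general points first.
Our lifting statement, proposition~\ref{lift}, is also known in substance.
On the integral models of~\cite{Ki10}, density of the $\mu$-ordinary locus
is due to Wortmann~\cite{Wo13}, and canonical lifts to
Shankar and Zhou~\cite{SZ16}, after Noot~\cite{No96} and Moonen~\cite{Mo04}.
Bakker, Shankar and Tsimerman~\cite{BST24} obtain both for all Shimura varieties
at large primes, using crystalline local systems.

Our contribution is a direct proof of the lifting statement.
It replaces the theory of integral models, their stratifications,
and deformations with $G$-structure
by linear algebra on one vector bundle.
No reductive group appears in positive or mixed characteristic.

\para{Organisation of the paper}
Section~\ref{sec:family} constructs a family of abelian varieties
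and records two properties of its Hodge theory.
Section~\ref{sec:lift} contains the new argument:
Frobenius lifts at a general point of each closed fibre.
Section~\ref{sec:curves} recalls, with proof, a lemma of Deligne.
Section~\ref{sec:main} deduces the theorem.
A short \textsc{Readme} opens each of them.

\para{Outline of the proof}
Put $g=\dim A$, and deform $A$ along the Hermitian domain
of its Mumford--Tate group.
The bundle $\HH^g_{\mathrm{dR}}$ of the family splits into isotypic summands.
Each summand is generated under the Gauss--Manin connection
by its top Hodge piece, and this remains true modulo almost all $p$.

Verschiebung permutes the summands.
After division by a power of $p$ and reduction modulo $p$,
it maps each summand onto the top piece of another.
A non-zero horizontal map cannot kill a top piece,
so no composite of these maps is zero.
This gives a non-zero Hasse invariant.
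Where it does not vanish, Frobenius has an eigenline that lifts
the Hodge line $\Fil^g\HH^g_{\mathrm{dR}}$.
By successive approximation, this eigenline is the Hodge line
of a point in characteristic zero, and Frobenius lifts to that point.
There it acts on Betti cohomology, which gives compatibility.
Deligne's lemma extends compatibility to the zeros of the Hasse invariant.

\para{Terminology and notation}
Let $x$ be a point of a scheme with values in a finite field $k$,
and let $\cF_i$ ($i=1,2$) be lisse $E_{\lambda_i}$-sheaves on that scheme.
We call them \emph{compatible at $x$} if the characteristic polynomials
of the geometric Frobenius of $k$ on their stalks lie in $E[t]$ and coincide.
We write $W(k)$ for the Witt vectors of $k$.

\para{Acknowledgements}
Several ideas are borrowed.
Lemma~\ref{generation} is familiar from the variations of Calabi--Yau type
of Gross~\cite{Gr94} and Sheng--Zuo~\cite{ShZ07}.
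Lemma~\ref{permute} is a weak substitute for the Frobenius invariance
of Hodge classes due to Ogus~\cite{Og82} and Blasius~\cite{Bl94},
and its proof imitates that of `Principle~B' in~\cite{Bl94}.
Goldring and Nicole~\cite{GN13} construct Hasse invariants by dividing
an exterior power of crystalline Frobenius by a power of $p$;
see~\cite{KW14} for Hasse invariants on varieties of Hodge type.
Horizontality is played against the Kodaira--Spencer map in the proof of
Igusa's theorem in \S12.4 of~\cite{KM85}.

\section{A family of abelian varieties}\label{sec:family}

\readme
We split the middle de Rham cohomology of a family through $A$
into isotypic summands.
Lemma~\ref{commutant} describes the summands in geometric terms,
and lemma~\ref{generation} shows that each is generated by its top Hodge piece.
Until \S\ref{spread} we work over $\CC$.

\begin{construction}\label{family}
Let $A$ be an abelian variety of dimension $g\ge1$
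over a finitely generated field $K\subset\CC$.
Put $V=\HH^1(A(\CC),\QQ)$.
Let $G$ be its Mumford--Tate group, a connected reductive group over $\QQ$,
and let $h\colon\CC^\times\to G(\RR)$ define the Hodge structure.

The $G(\RR)^+$-conjugacy class $\Omega$ of $h$ is a Hermitian symmetric domain,
possibly a point, over which $V$ is a polarisable variation of Hodge structure
(\S1.1 of~\cite{De79}).
A point of $\Omega$ grades every representation of $G_\CC$
by the first Hodge index. In particular
\[
 \mathrm{Lie}(G)_\CC=\fg^{-1}\oplus\fg^0\oplus\fg^1 .
\]
The holomorphic tangent space at that point is $\fg^{-1}$,
and the derivative of the Hodge filtration is given by the action of $\fg^{-1}$.

Choose a neat arithmetic subgroup $\Gamma\subset G(\QQ)\cap G(\RR)^+$
that preserves $\HH^1(A(\CC),\ZZ)$.
Then $S=\Gamma\backslash\Omega$ is a smooth connected
quasi-projective variety~\cite{BB66} with fundamental group $\Gamma$.
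Abelian schemes over $S$ are anti-equivalent to polarisable torsion-free
integral variations of type $\{(1,0),(0,1)\}$ (4.4.3 of~\cite{De71}).
So we obtain an abelian scheme $f\colon\cA\to S$
whose fibre at the image $s$ of $h$ is $A_\CC$.
Let $Z$ be the connected centre of $G$.
By the same equivalence, the elements of $Z(\QQ)$
come from $\End(\cA)\otimes\QQ$.
\end{construction}

\para{The middle cohomology}\label{middle}
Put
\[
 \cH=\HH^1_{\mathrm{dR}}(\cA/S),\qquad
 \cD=\ext\cH=\HH^g_{\mathrm{dR}}(\cA/S),\qquad
 \omega=\Fil^g\cD=\ext\Fil^1\cH,
\]
and write $\nabla$ for the Gauss--Manin connection.
Choose a smooth projective compactification $Y$ of $\cA\times_S\cA$.
Restriction to the fibres, the K\"unneth projection, and Poincar\'e duality
give a map
\[
 \rho\colon\HH^{2g}_{\mathrm{dR}}(Y)\longrightarrow
 \HH^0(S,\cD\otimes\cD)\cong\End(\cD).
\]
Let $\cC$ be the space of elements in the image of $\rho$
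that commute with $\ext c$ for all $c\in Z(\QQ)$.

\begin{lemma}\label{commutant}
The space $\cC$ is an algebra of horizontal endomorphisms of $\cD$.
Evaluation at $s$ identifies it with $\End_{G_\CC}(\ext V_\CC)$.
\end{lemma}

\begin{proof}
The theorem of the fixed part (4.1.1 of~\cite{De71}) says that,
in a smooth projective family over a smooth connected complex variety,
every monodromy-invariant class on a fibre comes from
any given smooth compactification of the total space.
Hence the image of $\rho$ is the algebra of all horizontal endomorphisms,
which is $\End_\Gamma(\ext V_\CC)$.
It remains to see that $\Gamma\cdot Z(\QQ)$ is Zariski dense in $G$.

No $\QQ$-simple factor of $G^{\mathrm{ad}}$ has a compact group of real points.
Indeed, the Cartan involution $\mathrm{ad}\,h(i)$ would be trivial
on such a factor.
As it acts by $-1$ on $\fg^{\pm1}$, the projection of $h$ to that factor
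would be trivial, contrary to the minimality of $G$.
Under this condition Borel's density theorem~\cite{Bo66} states that
arithmetic subgroups of $G^{\mathrm{der}}$ are Zariski dense.
Finally, $Z(\QQ)$ is Zariski dense in the torus $Z$,
and $G=G^{\mathrm{der}}\cdot Z$.
\end{proof}

\para{The isotypic summands}
Let $(e_\tau)_{\tau\in I}$ be the primitive central idempotents of $\cC$,
and put $\cD_\tau=e_\tau\cD$.
On each fibre, $\cD=\bigoplus_\tau\cD_\tau$ is the decomposition
into isotypic components for $G_\CC$.
It therefore respects the Hodge filtration as well as $\nabla$.
Let $a_\tau$ be the largest $i$ with $\Fil^i\cD_\tau\ne0$, and put
$\cD_\tau^{\tp}=\Fil^{a_\tau}\cD_\tau$.
The line bundle $\omega$ lies in a single summand, which we call $\cD_0$.
Thus $\cD_0^{\tp}=\omega$.

\begin{lemma}\label{generation}
For every $\tau\in I$ and every $i\le a_\tau$, the map
\begin{equation}\label{higgs}
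 T_S\otimes\gr^i\cD_\tau\longrightarrow\gr^{i-1}\cD_\tau
\end{equation}
induced by $\nabla$ is surjective.
\end{lemma}

\begin{proof}
On a fibre this map is the action of $\fg^{-1}$,
and $\cD_\tau$ is a sum of copies of one irreducible representation
$N=\bigoplus_{i\le a_\tau}N^i$ of $\mathrm{Lie}(G)_\CC$.
The non-zero subspace $N^{a_\tau}$ is stable under $\fg^0\oplus\fg^1$.
By irreducibility and Poincar\'e--Birkhoff--Witt,
it generates $N$ under $\fg^{-1}$.
Hence $N^{i-1}=\fg^{-1}N^i$ for all $i\le a_\tau$.
\end{proof}

\para{Spreading out}\label{spread}
Choose a finitely generated subring $R\subset\CC$
whose fraction field $L$ contains $K$.
After enlarging $R$ and inverting an element, we may assume the following.
We keep the same letters for the models over $R$.
\begin{enumerate}
\item $R$ is smooth over $\ZZ[1/2]$,
 and $S$ is smooth over $R$ with geometrically connected fibres.
\item The abelian scheme $\cA$ and its endomorphisms are defined over $S$.
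 The point $s$ lies in $S(R)$,
 and the identification of $\cA_s$ with $A$ is defined over $L$.
\item $Y$ is smooth and projective over $R$,
 and contains $\cA\times_S\cA$ as an open subscheme.
\item The $e_\tau$ are defined over $S$,
 and the maps \eqref{higgs}, with $T_{S/R}$ in place of $T_S$, are surjective.
\end{enumerate}
For the last point, note that the cokernels are coherent and vanish on $S_L$.
The $e_\tau$ still respect $\nabla$ and $\Fil$,
since this can be checked over $\CC$.
The four conditions are preserved if we invert a further element of $R$.

The definition in \S\ref{middle} gives a space $\cC_{L'}$
for every field $L'\supset L$, and $\cC_{L'}=\cC_L\otimes_LL'$.
Taking $L'=\CC$, we see that $\cC_L$ is an algebra
with centre $\bigoplus_\tau Le_\tau$.
So the $e_\tau$ are the primitive central idempotents of every $\cC_{L'}$.

\section{Lifting the Frobenius endomorphism}\label{sec:lift}

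\readme
The goal of this section is the next proposition.
The key step is lemma~\ref{hasse}, which produces a non-zero Hasse invariant.
We keep the notation of \S\ref{spread}.

\begin{proposition}\label{lift}
Let $\kappa$ be the residue field of a closed point of $\Spec R$.
There exist an injective lift $R\to W(\kappa)$ of $R\to\kappa$,
a finite extension $\kappa'/\kappa$, and a dense open subset $U\subset S_\kappa$
with the following property.
For every finite extension $k/\kappa'$, every $x\in U(k)$ lifts to
an $R$-morphism $y\colon\Spec W(k)\to S$ such that
the Frobenius endomorphism of $\cA_x/k$ lifts to an endomorphism of $\cA_y$.
\end{proposition}

\para{Local coordinates}\label{coords}
Let $p>2$ be the characteristic of $\kappa$, and put $W=W(\kappa)$.
Take \'etale coordinates on $\Spec R$ over $\ZZ$ near the given point,
and lift their values to elements of $W$
that are algebraically independent over $\QQ$.
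Hensel's lemma gives a lift $R\to W$.
It is injective because $R$ is a domain
and is algebraic over the polynomial ring in the coordinates.

Choose an affine open subset of $S_W$ that meets the special fibre,
that has \'etale coordinates $t=(t_1,\dots,t_d)$ over $W$,
and on which $\Fil^1\cH$ and $\cH/\Fil^1\cH$ are free.
Let $B$ be the $p$-adic completion of its coordinate ring.
Then $B/p$ is a domain.
Let $\sigma\colon B\to B$ be the lift of Frobenius that extends
the Frobenius of $W$ and sends $t_i$ to $t_i^p$.
In the rest of this section we regard $\cH$, $\cD$ and $\omega$ as $B$-modules.

\para{Dieudonn\'e theory}\label{crys}
We use three standard facts.
For the first two see \cite{BO78}, \cite{Ka73}, and \S2.5 of~\cite{BBM82}.
The third is the theorem of Serre--Tate and Grothendieck--Messing
(chapter~V of~\cite{Me72}), together with Grothendieck's existence theorem.
\begin{enumerate}
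\item[(a)] The module $\cH$ is the crystalline $\HH^1$ of $\cA_{B/p}$ over $B$.
 Its Frobenius $\Phi\colon\sigma^*\cH\to\cH$ and Verschiebung
 $\Psi=p\Phi^{-1}\colon\cH\to\sigma^*\cH$ are horizontal, and
 \[
  \Psi(\cH)=\sigma^*\Fil^1\cH+p\,\sigma^*\cH .
 \]
\item[(b)] Let $k/\kappa$ be finite, let $x$ be a $k$-point of $\Spec B$
 over $W$, and put $H=\HH^1_{\mathrm{cris}}(\cA_x/W(k))$.
 The lifts $y\colon B\to W(k)$ of $x$ correspond to the lifts of $t(x)$
 to $W(k)^d$.
 Each lift identifies $\cH_y$ with $H$.
 Under these identifications a section $w$ of $\cH$, or of $\cD$, satisfies
 \[
  w(y')=\sum_\alpha\frac{(t(y')-t(y))^\alpha}{\alpha!}\,(\nabla^\alpha w)(y).
 \]
 At the lift with Teichm\"uller coordinates, which commutes with $\sigma$,
 the map $\Phi$ specialises to the crystalline Frobenius of $H$.
 Its $[k:\FF_p]$-th iterate is the linear map $\pi$
 induced by the Frobenius endomorphism of $\cA_x/k$.
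\item[(c)] Since $p>2$, an endomorphism of $\cA_x$ lifts to $\cA_y$
 if it preserves $\Fil^1\cH_y\subset H$.
\end{enumerate}
The $p$-adic valuation of $\alpha!$ is at most $(|\alpha|-1)/2$
for $\alpha\ne0$.
So if $t(y')=t(y)+p^n\xi$, with $n\ge1$ and $\xi\in W(k)^d$,
the formula in~(b) gives
\begin{equation}\label{taylor}
 w(y')\equiv w(y)+p^n(\nabla_\xi w)(y)\pmod{p^{n+1}}.
\end{equation}

\begin{lemma}\label{permute}
Put $v=\ext\Psi\colon\cD\to\sigma^*\cD$.
There is a permutation $\tau\mapsto\tau'$ of $I$ such that
$v\circ e_{\tau'}=\sigma^*(e_\tau)\circ v$ for all $\tau$.
\end{lemma}

\begin{proof}
Put $L'=W[1/p]$.
As $S_W$ is integral, endomorphisms of $\cD$ over $S_{L'}$
inject into $\End_B(\cD)[1/p]$.
On the latter ring consider the injective $\sigma$-linear ring homomorphism
\[
 \beta(z)=v^{-1}\circ\sigma^*(z)\circ v
 =(\ext\Phi)\circ\sigma^*(z)\circ(\ext\Phi)^{-1}.
\]
Since $Y_W$ is smooth and proper,
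$\HH^{2g}_{\mathrm{dR}}(Y_{L'})$ carries a crystalline Frobenius $\varphi$.
Restriction to $\cA\times_S\cA$ and the K\"unneth projection
commute with Frobenius, by functoriality of crystalline cohomology.
Frobenius multiplies the Poincar\'e pairing on $\cD$ by $p^g$.
Therefore
\[
 \beta(\rho(\eta))=p^{-g}\rho(\varphi\eta)
 \qquad\text{for }\eta\in\HH^{2g}_{\mathrm{dR}}(Y_{L'}),
\]
and $\beta$ preserves the image of $\rho$.
It fixes $\ext c$ for $c\in Z(\QQ)$,
because $c$ comes from $\End(\cA)\otimes\QQ$.
So $\beta$ preserves $\cC_{L'}$.
As $\cC_{L'}$ has finite dimension and $\sigma$ is bijective on $L'$,
the restriction of $\beta$ to $\cC_{L'}$ is a ring automorphism.
It thus permutes the primitive central idempotents,
and we define $\tau'$ by $e_{\tau'}=\beta(e_\tau)$.
\end{proof}

\begin{construction}\label{divided}
By \S\ref{crys}(a) we have $v(\cD)=\sum_ip^{g-i}\sigma^*\Fil^i\cD$.
Applying $\sigma^*(e_\tau)$ gives
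\[
 v(\cD_{\tau'})=\sum_{i\le a_\tau}p^{g-i}\,\sigma^*\Fil^i\cD_\tau .
\]
Hence $p^{a_\tau-g}v$ is a horizontal map $\cD_{\tau'}\to\sigma^*\cD_\tau$,
and modulo $p$ its image is exactly $\sigma^*\cD_\tau^{\tp}$.

Let $\cD_0,\cD_1,\cD_2,\dots$ be the periodic sequence of summands
obtained from $\cD_0$ by iterating $\tau\mapsto\tau'$.
Let $v_j\colon\cD_{j+1}\to\sigma^*\cD_j$ be the maps just constructed.
Define horizontal maps
\[
 u_j\colon\cD_j\to(\sigma^j)^*\cD_0,\qquad
 u_0=\mathrm{id},\quad u_{j+1}=\sigma^*(u_j)\circ v_j .
\]
For $j\ge1$ the last map in the composite $u_j$ is a pullback of $v_0$.
So modulo $p$ the image of $u_j$ lies in $(\sigma^j)^*\omega$.
\end{construction}

\begin{lemma}\label{hasse}
For every $j\ge0$, the restriction of $u_j$ to $\cD_j^{\tp}$
is non-zero modulo $p$.
\end{lemma}

\begin{proof}
We work modulo $p$ and use induction, the case $j=0$ being clear.
Suppose that $u_j$ is non-zero on $\cD_j^{\tp}$.
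Since $B/p$ is reduced, $\sigma^*(u_j)$ is non-zero on $\sigma^*\cD_j^{\tp}$,
which is the image of $v_j$.
Hence $u_{j+1}\ne0$.

The kernel of $u_{j+1}$ is stable under $\nabla$.
If it contained $\cD_{j+1}^{\tp}$, then by the surjectivity of \eqref{higgs}
it would contain each larger step of the Hodge filtration in turn.
It would then be all of $\cD_{j+1}$, a contradiction.
\end{proof}

\para{Proof of proposition~\ref{lift}}
Let $r\ge1$ be a common multiple of $[\kappa:\FF_p]$
and the order of the permutation, and put $\kappa'=\FF_{p^r}$.
Then $\cD_r=\cD_0$.
By lemma~\ref{hasse}, $u_r$ induces a non-zero map of line bundles
$\omega\to(\sigma^r)^*\omega$ over $B/p$.
This is our Hasse invariant.
Let $U\subset\Spec(B/p)$ be the locus where it is invertible.
Fix $k=\FF_{p^{rm}}$ and $x\in U(k)$,
and let $H$ and $\pi$ be as in \S\ref{crys}(b).
Since $e_0$ is horizontal, the direct summand
$D=(\cD_0)_y$ of $\ext H$ is the same for all lifts $y$ of $x$.
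Let $w$ be a generator of $\omega$ over $B$.

\medskip\noindent\emph{Step 1: an eigenline of Frobenius.}
Let $y_1$ be the Teichm\"uller lift of $x$.
At $y_1$ the map
\[
 u_{rm}=(\sigma^{r(m-1)})^*(u_r)\circ\dots\circ(\sigma^r)^*(u_r)\circ u_r
\]
specialises to an endomorphism $u$ of $D$.
By \S\ref{crys}(b), $u$ is the restriction of $\ext\pi^{-1}$
multiplied by a power of $p$.
Modulo $p$ it has image in $\omega_x$,
and it is invertible on $\omega_x$ because $x\in U$.
By Hensel's lemma there is a $u$-stable decomposition $D=\fl\oplus D'$,
where $\fl$ is a line lifting $\omega_x$ on which $u$ acts by a unit $\gamma$,
and where $u(D')\subset pD'$.

The vectors $\gamma^{-n}u^n(w(y_1))$ converge to a generator of $\fl$.
They are decomposable in $\ext H[1/p]$, because $w(y_1)$ is.
Their limit therefore satisfies the Pl\"ucker relations.
So $\fl=\ext P$ for a direct summand $P\subset H$ of rank $g$.
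Since $\fl$ is an eigenline of $\ext\pi$ and $\pi$ is injective,
$P$ is stable under $\pi$.

\medskip\noindent\emph{Step 2: the eigenline is a Hodge line.}
We construct lifts $y_n$ of $x$ with $\omega_{y_n}\equiv\fl\pmod{p^n}$,
starting from $y_1$.
Suppose that $y_n$ is given.
The Pl\"ucker map is a closed immersion,
so $\Fil^1\cH_{y_n}\equiv P\pmod{p^n}$.
Write $w(y_n)=b_1\wedge\dots\wedge b_g$ for a basis $(b_i)$
of $\Fil^1\cH_{y_n}$.
Then $P$ has a basis $(b_i+p^nb_i')$ with $b_i'\in H$.
Expanding its wedge product, we find a generator of $\fl$ of the form
\[
 w(y_n)+p^n\delta,\qquad
 \delta\equiv\sum_i b_1\wedge\dots\wedge b_i'\wedge\dots\wedge b_g\pmod p .
\]
Both $\fl$ and $w(y_n)$ lie in the direct summand $D$, so $\delta\in D$.
Hence the reduction of $\delta$ lies in $(\Fil^{g-1}\cD_0)_x$.
By the surjectivity of \eqref{higgs} for $\cD_0$ and $i=g$,
there are $\xi\in W(k)^d$ and $a\in W(k)$ with
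\[
 \delta\equiv(\nabla_\xi w)(y_n)+a\,w(y_n)\pmod p .
\]
Define $y_{n+1}$ by $t(y_{n+1})=t(y_n)+p^n\xi$. By \eqref{taylor},
\[
 (1+p^na)\,w(y_{n+1})\equiv w(y_n)+p^n\delta\pmod{p^{n+1}},
\]
so $\omega_{y_{n+1}}\equiv\fl\pmod{p^{n+1}}$.

The $y_n$ converge to a lift $y$ of $x$,
and $\omega_y=\fl$ by \eqref{taylor}.
Thus $\Fil^1\cH_y=P$ is stable under $\pi$.
By \S\ref{crys}(c), the Frobenius endomorphism lifts to $\cA_y$. \qed

\section{Extending compatibility from an open subset}\label{sec:curves}

\readme
The following lemma reduces at once to curves,
where it is a special case of th\'eor\`eme~9.8 of Deligne's paper~\cite{De73}.
We include the argument, which is his.

\begin{lemma}\label{extend}
Let $T$ be a smooth variety over a finite field $\kappa'$ of characteristic $p$,
and let $U\subset T$ be a dense open subset.
Let $\lambda_1,\lambda_2\nmid p$ be finite places of a number field $E$,
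and let $\cF_i$ be a lisse $E_{\lambda_i}$-sheaf on $T$.
Suppose that $\cF_1$ and $\cF_2$ are compatible at all points of $U$
with values in finite extensions of $\kappa'$.
Then they are compatible at all such points of $T$.
\end{lemma}

\begin{proof}
Let $x\in T(\FF_q)$ lie outside $U$, and extend scalars to $\FF_q$.
Choose an \'etale map from a neighbourhood of $x$ to $\mathbb{A}^d$
that sends $x$ to $0$.
The image of the complement of $U$ lies in a hypersurface.
For large $N$ this hypersurface does not contain
the curve $t\mapsto(t,t^N,\dots,t^{N^{d-1}})$.
Pulling this curve back and shrinking it, we obtain a smooth
geometrically connected curve $C$ through $x$
such that $C^\circ=C-\{x\}$ lies in $U$.
Let $j\colon C\to\bar C$ be its smooth completion,
and put $\Sigma=\bar C-C$.

Fix an embedding $E\subset\CC$ and $E$-linear field isomorphisms
$\iota_i\colon\bar E_{\lambda_i}\to\CC$.
We use them to view all coefficients as complex numbers.
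Put $Q_i(t)=\det(1-tF_x\mid\cF_i)$.

Take a large integer $m$ prime to $p$.
By Riemann--Roch there is a regular function $\phi$ on $C$ with $\phi(x)=0$
and a pole of order exactly $m$ at each point of $\Sigma$.
Fix a non-trivial character $\psi\colon\FF_p\to\CC^\times$,
and let $\cG_i$ be the tensor product of $\cF_i|_C$
with the Artin--Schreier sheaf $\mathcal{L}_\psi(\phi)$.
The latter has break $m$ at each point of $\Sigma$,
and we may assume that $m$ exceeds all breaks of the $\cF_i|_C$.
Then neither $\cG_i$ nor its dual has non-zero inertia invariants along $\Sigma$,
so these points contribute no Euler factors below.

By Grothendieck's trace formula and Poincar\'e duality
(1.14 and 2.12 of~\cite{De74}), the $L$-functions in question are rational, and
\[
 L(\bar C,j_*\cG_i,t)\sim L(\bar C,j_*\check\cG_i,1/(qt)),
\]
where $\sim$ denotes equality up to a factor in $\CC^\times t^{\ZZ}$.
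Separating the Euler factor at $x$ on both sides gives
\[
 \frac{Q_i(t)}{Q_i(qt)}\sim
 \frac{L(C^\circ,\cG_i,t)}{L(C^\circ,\check\cG_i,1/(qt))}.
\]
By assumption the right hand side does not depend on $i$.
So $Q=Q_1/Q_2$ satisfies $Q(t)\sim Q(qt)$.
As $Q(0)=1$, this forces $Q(t)=Q(qt)$, and hence $Q=1$.

Thus $Q_1=Q_2$ for every choice of $\iota_1$.
Composing $\iota_1$ with the automorphisms of $\CC$ over $E$
shows that this polynomial lies in $E[t]$.
\end{proof}

\section{Compatibility for abelian motives}\label{sec:main}

\readme
We combine proposition~\ref{lift} and lemma~\ref{extend}
to prove Commelin's theorem.

\begin{theorem}\label{main}
For every abelian motive $M$ over a finitely generated field $K\subset\CC$
and every subfield $E\subset\End(M)$, the realisations $\HH_\lambda(M)$,
indexed by all finite places $\lambda$ of $E$, form a quasi-compatible system.
\end{theorem}

\para{The sheaves}\label{sheaves}
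Write $M$ as a summand of $\TT\HH^1(A)$, as in \S\ref{motives},
and apply section~\ref{sec:family} to $A$.
Let $X$ be a model of $K$.
We may shrink $X$, so we assume that it is normal and affine
and that $A$ extends to an abelian scheme over it.
For $\lambda\mid\ell$, the representation $\HH_\lambda(M)$
then comes from a lisse sheaf on $X[1/\ell]$.
After inverting an element of $R$, the inclusion $K\subset L$
comes from a dominant morphism $\Spec R\to X$.

Let $E$ act by zero on a complement of $M$.
This gives a multiplicative $\QQ$-linear map $\epsilon\colon E\to\End(\TT V)$
such that $\epsilon(1)$ projects onto the Betti realisation of $M$.
Each $\epsilon(e)$ is a morphism of Hodge structures,
so it commutes with $G$ and hence with $\Gamma$.
It thus extends to an endomorphism of the local system
$\TT(\mathrm{R}^1f_*\QQ)$ on $\Gamma\backslash\Omega$.

The map $\epsilon(e)\otimes1$ on $\TT V\otimes\QQ_\ell$
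also commutes with $\Gal(\bar L/L)$.
The images of $\Gamma$ and of $s_*\Gal(\bar L/L)$
topologically generate $\pi_1(S_L)$,
and this group surjects onto $\pi_1(S[1/\ell])$ because $S$ is normal.
So $\epsilon(e)\otimes1$ extends to an endomorphism of the lisse sheaf
$\TT(\mathrm{R}^1f_*\QQ_\ell)$ on $S[1/\ell]$.
Let $\cM_\ell$ be the image of $\epsilon(1)\otimes1$, and put
$\cM_\lambda=\cM_\ell\otimes_{E\otimes\QQ_\ell}E_\lambda$.
The lisse sheaf $s^*\cM_\lambda$ is the pullback of $\HH_\lambda(M)$
to $\Spec R[1/\ell]$, since this is true at the generic point.

\para{Compatibility on a closed fibre}\label{fibre}
Fix a closed point of $\Spec R$ with residue field $\kappa$ of characteristic $p$.
Take $\kappa'$ and $U$ from proposition~\ref{lift}.
Let $k/\kappa'$ be finite, let $x\in U(k)$,
and let $y$ be a lift of $x$ as in that proposition.
Since $R\to W(k)$ is injective, the inclusion $R\subset\CC$
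extends to an embedding $W(k)\to\CC$.
This makes $y$ a point of $\Gamma\backslash\Omega$.
Put $V_y=\HH^1(\cA_y(\CC),\QQ)$.
The lift of Frobenius is an isogeny,
so it induces an automorphism $\Pi$ of the $\QQ$-vector space $\TT V_y$.

Let $\ell\ne p$.
Specialisation along $y$ identifies $\TT V_y\otimes\QQ_\ell$
with the stalk of $\TT(\mathrm{R}^1f_*\QQ_\ell)$ at $x$.
This identification respects the endomorphisms $\epsilon(e)\otimes1$,
and it takes $\Pi\otimes1$ to the geometric Frobenius of $k$.
Frobenius commutes with endomorphisms of the sheaf.
Hence $\Pi$ commutes with $\epsilon(E)$,
and it acts $E$-linearly on $M_y=\epsilon(1)\TT V_y$.

For every $\lambda\nmid p$, the stalk of $\cM_\lambda$ at $x$ is therefore
$M_y\otimes_EE_\lambda$, with Frobenius acting as $\Pi\otimes1$.
Its characteristic polynomial is $\det_E(t-\Pi\mid M_y)$,
which lies in $E[t]$ and does not depend on $\lambda$.
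Now apply lemma~\ref{extend} to $U_{\kappa'}\subset S_{\kappa'}$.
It shows that the sheaves $\cM_\lambda$ with $\lambda\nmid p$
are pairwise compatible at every point of $S_\kappa(\kappa')$.

\para{End of the proof}
By Chevalley's theorem, the image of $\Spec R\to X$
contains a non-empty open subset $X'$.
Let $\lambda_1$ and $\lambda_2$ be finite places of $E$
above $\ell_1$ and $\ell_2$,
and let $x$ be a closed point of $X'[1/(\ell_1\ell_2)]$.
Both $\HH_{\lambda_i}(M)$ are unramified at $x$.
Choose a closed point of $\Spec R$ above $x$, with residue field $\kappa$.
Let $\kappa'$ be as in \S\ref{fibre}, and put $n=[\kappa':\kappa(x)]$.

The section $s$ gives a point of $S_\kappa(\kappa')$.
By \S\ref{sheaves}, the stalk of $\cM_{\lambda_i}$ at this point is
$\HH_{\lambda_i}(M)$, with Frobenius acting as $F_x^n$.
By \S\ref{fibre}, the two characteristic polynomials lie in $E[t]$ and are equal.
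This is the condition of \S\ref{qc}, and theorem~\ref{main} is proved. \qed

\begin{remark}
Neither $X'$ nor the exponent $n$ attached to $x$ depends on
the places $\lambda_1,\lambda_2$.
On the other hand, \S\ref{spread} discards an unspecified closed subset,
as the definition of quasi-compatibility allows.
The results of \cite{Ki17} and~\cite{KZ25a} apply at prescribed primes
and to Frobenius itself rather than a power.
We do not recover those refinements.
\end{remark}

\end{document}
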